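\documentclass[a4paper]{article}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uoc}{u_{\mathrm{oc}}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{A short proof of the comparison principle\\
for Hamilton-Jacobi equations on a junction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the comparison principle of Imbert, Monneau
and Zidani for convex Hamilton-Jacobi equations on a junction. A single
convolution turns a semi-continuous sub-solution into a classical one, up to
and including the junction point. The regularized function is then a test
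function for the super-solution. No variable is doubled, and no growth
condition on the sub-solution is needed. Existence, Lipschitz regularity and
the optimal control formula follow from the same construction.
\end{abstract}

\section{Introduction}

This note deals with first order Hamilton-Jacobi equations on finitely many
half-lines glued at their endpoints, each half-line carrying its own convex
Hamiltonian. Imbert, Monneau and Zidani \cite{imz} proved a comparison
principle for this problem through a detailed computation of the minimal
action of an optimal control problem. Several other proofs have been found
since then. The one given here rests on the fact that sub-solutions can be
mollified without any error in the equation, in spite of the discontinuity of
the Hamiltonian. It uses no result from the theory of viscosity solutions.

We describe the equation and the theorems below, and then discuss the earlier
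proofs.

\subsection{Setting of the problem}

\paragraph{The junction.}
Given $N\ge1$ distinct unit vectors $e_1,\dots,e_N$ of $\R^2$ and $T>0$, put
\[
J_i=[0,+\infty)e_i,\qquad J_i^*=J_i\setminus\{0\},\qquad
J=J_1\cup\dots\cup J_N,\qquad J_T=(0,T)\times J .
\]

\paragraph{Space of functions.}
For a function $u$ of $(t,x)$ with $x\in J$, we write $u^i(t,x)=u(t,xe_i)$ for
real $x\ge0$. We say that $u$ is of class $C^1_*$ if every $u^i$ is $C^1$ up to
$x=0$. The symbol $u_x$ stands for $u^i_x$ on $J_i^*$ and for
$(u^1_x,\dots,u^N_x)$ at the junction point $0$.

\paragraph{The equation.}
Starting from Lagrangians $L_i\colon\R\to\R$, define
\[
H_i(p)=\sup_{q\in\R}\,(pq-L_i(q)),\qquad
H_i^-(p)=\sup_{q\le0}\,(pq-L_i(q)).
\]
Let $H(x,p)=H_i(p)$ for $x\in J_i^*$, and $H(0,p)=\max_iH_i^-(p_i)$ for
$p\in\R^N$. The problem is
\begin{align}
u_t+H(x,u_x)&=0\quad\text{in }J_T,\label{eq:hj}\\
u(0,\cdot)&=u_0\quad\text{in }J.\label{eq:ic}
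\end{align}
Solutions are understood as in \cite{imz}; see Definition~\ref{def:visc}.

\paragraph{The control problem.}
A trajectory is an absolutely continuous curve $X\colon[0,t]\to J$. Its running
cost $L(X,\dot X)$ equals $L_i(q)$ when $X\in J_i^*$ and $\dot X=qe_i$, and
equals $\min_jL_j(0)$ when $X=0$. Since $\dot X=0$ almost everywhere on
$\{X=0\}$, these are the admissible trajectories and the costs of \cite{imz}.
Let $\mathcal D(0,y;t,x)$ be the infimum of $\int_0^tL(X,\dot X)\,d\tau$ over
trajectories from $y$ to $x$. The value function is
\begin{equation}\label{eq:oc}
\uoc(t,x)=\inf_{X(t)=x}\Big\{u_0(X(0))+\int_0^tL(X,\dot X)\,d\tau\Big\}
=\inf_{y\in J}\{u_0(y)+\mathcal D(0,y;t,x)\}.
\end{equation}

\subsection{Main results}

The hypotheses are those of \cite{imz}, and they are in force throughout.

\paragraph{(A0)} $u_0\colon J\to\R$ is a Lipschitz function.

\paragraph{(A1)} Each $L_i$ is $C^2$, and $L_i''\ge\gamma$ for some constant
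$\gamma>0$.

\begin{theorem}[Existence and uniqueness]\label{th:exist}
Problem \eqref{eq:hj}-\eqref{eq:ic} has exactly one solution $u$ such that
$u-u_0$ is bounded on $J_T$. This solution is Lipschitz continuous in $(t,x)$.
\end{theorem}

The central statement is the next one. In \cite{imz} it is also assumed that
$u\le C_T(1+|x|)$; we do not need this.

\begin{theorem}[Comparison principle]\label{th:comp}
Let $u$ be a sub-solution and $v$ a super-solution of
\eqref{eq:hj}-\eqref{eq:ic}. If $v(t,x)\ge-C_T(1+|x|)$ on $J_T$ for some
constant $C_T$, then $u\le v$ on $J_T$.
\end{theorem}

We also recover the two remaining main theorems of \cite{imz}.

\begin{theorem}[Representation formula]\label{th:rep}
The solution in Theorem~\ref{th:exist} is the function $\uoc$ of
\eqref{eq:oc}.
\end{theorem}

\begin{theorem}[Continuous sub-solutions on the open branches]\label{th:open}
Let $u$ be continuous on $[0,T)\times J$, with $u(0,\cdot)=u_0$, and suppose
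that it is a viscosity sub-solution of $u_t+H_i(u_x)=0$ in $(0,T)\times J_i^*$
for each $i$. Then $u$ is a sub-solution of \eqref{eq:hj}-\eqref{eq:ic}, and
$u\le\uoc$.
\end{theorem}

\subsection{Comments}

\paragraph{The method.}
After subtracting a linear function on each branch, we may assume that every
$L_i$ is minimal at $0$. If $u$ is a sub-solution, the function $u^i(t,x_+)$,
where $x_+=\max(x,0)$, then turns out to be a sub-solution of the $i$-th
equation \emph{on the whole real line}. We convolve it with a kernel that only
looks to the left of $x$. At $x=0$ the result depends only on $u(\cdot,0)$, so
it is the same for all $i$. The $N$ smooth functions therefore glue into one
admissible test function. To our knowledge, this way of proving the comparison
principle is new.

\paragraph{Earlier proofs.}
Imbert and Monneau \cite{im} double the variables with a specially built vertex
test function. Barles, Briani, Chasseigne and Imbert \cite{bbci}, working in a
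stationary setting, replace it with a simpler function, two successive
doublings and a case analysis. Achdou, Oudet and Tchou \cite{aot} use arguments
from optimal control. Siconolfi \cite{sic} compares uniformly continuous sub-
and super-solutions through a semidiscrete problem at the vertices. The book
\cite{bc} surveys the subject.

The shortest argument that we know is due to Lions and Souganidis
\cite{ls1,ls2}; see \cite{fim} for a later development. For the evolution
problem it is written for bounded uniformly continuous functions. It combines
the classical comparison argument away from the junction, sup- and
inf-convolutions in time, a blow-up, a study of the slopes of the limits, and a
conversion of the junction condition into a Kirchhoff condition. None of these
steps occurs below. We use one explicit barrier, one convolution and one
maximum point, and we work directly with unbounded semi-continuous functions.

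\paragraph{Borrowed ideas.}
Mollifying a sub-solution of a convex equation is a classical device. For
discontinuous problems, the closest work is that of Barles, Briani and
Chasseigne \cite{bbc}, adapted to junctions by Oudet \cite{oudet}. There the
mollification acts only along the interface, and the super-solution still has
to be studied with control arguments. The localization by a convex combination
in Subsection~\ref{ss:comp} comes from \cite{bbc}. Prolonging edges before
averaging appears in \cite{gkm}, where smooth sub-solutions approaching a value
function are built from perturbed control problems, and in \cite{efmm}, for
optimal transport on graphs. The normalization of Subsection~\ref{ss:norm} is
used in \cite{im}, and steep test functions that exclude some of the branches
are used in \cite{im,bbci}. Dominated functions come from weak KAM theory
\cite{fathi}. Our existence proof is a form of Perron's method \cite{ishii}.

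\paragraph{Limitations.}
The convolution relies on the convexity of the $H_i$ and on the fact that they
do not depend on $(t,x)$. We do not recover the results of \cite{im,ls2} for
more general Hamiltonians.

\subsection*{Organization of the article}

Section~\ref{s:visc} recalls the notion of solution and normalizes the data.
Section~\ref{s:dom} states the two properties of sub-solutions on which
everything rests. The four theorems are derived from them in
Section~\ref{s:main}, and the two properties are proved in
Section~\ref{s:sub}. Subsection~\ref{ss:rest} is not needed for the comparison
principle.

\subsection*{Notation}

The geodesic distance on $J$ is $d$. It is equivalent to the Euclidean
distance, and $|x|=d(x,0)$. A space variable is a real number when the function
carries a superscript $i$, and a point of $J$ otherwise.

\section{Viscosity solutions}\label{s:visc}

\subsection{Definition}

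\begin{definition}[Viscosity solutions]\label{def:visc}
An upper (resp.\ lower) semi-continuous function
$u\colon[0,T)\times J\to\R$ is a \emph{sub-solution} (resp.\
\emph{super-solution}) of \eqref{eq:hj} if
\[
\phi_t+H(x,\phi_x)\le0\quad(\text{resp.}\ \ge0)\quad\text{at }(t,x)
\]
whenever $\phi$ is $C^1_*$ near $(t,x)\in J_T$ and $u-\phi$ has a local maximum
(resp.\ minimum) there. For \eqref{eq:hj}-\eqref{eq:ic} we require in addition
$u(0,\cdot)\le u_0$ (resp.\ $\ge u_0$). A \emph{solution} is a function whose
upper semi-continuous envelope $u^*$ is a sub-solution and whose lower
semi-continuous envelope $u_*$ is a super-solution.
\end{definition}

\subsection{Normalization}\label{ss:norm}

Let $a_i=L_i'(0)$, and define $\ell$ on $J$ by $\ell(xe_i)=a_ix$. Replace
$L_i(q)$ with $L_i(q)-a_iq$, and subtract $\ell$ from $u$, $v$ and $u_0$. Then
$H_i$ and $H_i^-$ become $H_i(\cdot+a_i)$ and $H_i^-(\cdot+a_i)$, so sub- and
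super-solutions are preserved, and so are all the hypotheses. The cost of a
trajectory from $y$ to $x$ decreases by $\ell(x)-\ell(y)$, so $\uoc$ becomes
$\uoc-\ell$. We may thus assume that $L_i'(0)=0$ for all $i$, which gives
\begin{equation}\label{eq:norm}
L_i(q)\ge L_i(0)+\tfrac\gamma2q^2\ge L_i(0).
\end{equation}
In the supremum defining $H_i(p)$, no $q$ with $pq\le0$ does better than $q=0$.
Hence
\begin{equation}\label{eq:minus}
H_i^-(p)=H_i(\min(p,0))\le H_i(p).
\end{equation}
Let $\Lambda$ be the Lipschitz constant of $u_0$ for $d$. By \eqref{eq:norm},
we can fix $C>0$ such that, for all $i$,
\begin{equation}\label{eq:C}
L_i\le C\ \text{ on }[-1,1],\qquad H_i(\pm\Lambda)\le C,\qquad
H_i(p)\le C+\frac{p^2}{2\gamma}\ \text{ for all }p.
\end{equation}

\section{Dominated functions}\label{s:dom}

\begin{definition}[Dominated functions]
Let $I$ be an interval. A function $u\colon I\times J\to\R$ is \emph{dominated}
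if, for all $i$, all $s<t$ in $I$ and all $x,y\ge0$,
\begin{equation}\label{eq:dom}
u^i(t,x)\le u^i(s,y)+(t-s)L_i\Big(\frac{x-y}{t-s}\Big).
\end{equation}
We denote by $\cS$ the set of dominated functions on $[0,T)\times J$ with
$u(0,\cdot)\le u_0$.
\end{definition}

Equivalently, for all $i$ and all $y,q\in\R$, the map
\begin{equation}\label{eq:mono}
\tau\longmapsto u^i(\tau,y+q\tau)-\tau L_i(q)
\end{equation}
is non-increasing on the interval of those $\tau\in I$ for which
$y+q\tau\ge0$. A supremum of dominated functions is dominated, provided that it
is finite.

\begin{lemma}[Extension to negative times]\label{lem:ext}
The function $u_0-Ct$ is dominated on $\R\times J$. For $u\in\cS$, set
\[
\hat u=\max(u,u_0-Ct)\ \text{ for }0\le t<T,\qquad
\hat u=u_0-Ct\ \text{ for }t\le0.
\]
Then $\hat u$ is dominated on $(-\infty,T)\times J$, and $|\hat u-u_0|\le C|t|$.
\end{lemma}

\begin{proof}
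The first claim follows from $\Lambda|q|-C\le L_i(q)$, which is a consequence
of $H_i(\pm\Lambda)\le C$. The two formulas for $\hat u$ agree at $t=0$. The
map \eqref{eq:mono} for $\hat u$ is non-increasing for $\tau\le0$ and for
$\tau\ge0$, hence throughout. Finally, \eqref{eq:dom} with $s=0$ and $x=y$
gives $u\le u_0+Ct$.
\end{proof}

The next two results are proved in Section~\ref{s:sub}.

\begin{proposition}[Sub-solutions are dominated]\label{prop:dom}
Every sub-solution of \eqref{eq:hj}-\eqref{eq:ic} belongs to $\cS$. So does
every function satisfying the hypotheses of Theorem~\ref{th:open}.
\end{proposition}

\begin{theorem}[Regularization]\label{th:reg}
Let $u\in\cS$ be upper semi-continuous and let $\delta>0$. There is a function
$w$ of class $C^1_*$ on $(-\infty,T)\times J$ such that
\begin{align}
w^i_t+H_i(w^i_x)\le0\quad&\text{for all $i$, all $t<T$ and all $x\ge0$},
\label{eq:classical}\\
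u-\delta\le w\le u_0+Ct\quad&\text{on }[0,T)\times J.\label{eq:approx}
\end{align}
\end{theorem}

\section{Proofs of the main results}\label{s:main}

\subsection{The comparison principle}\label{ss:comp}

\begin{proof}[Proof of Theorem~\ref{th:comp}]
Fix $\delta>0$ and $\theta\in(0,1)$. Proposition~\ref{prop:dom} allows us to
apply Theorem~\ref{th:reg} to $u$. With the resulting $w$, put
\[
\phi=(1-\theta)w+\theta\psi,\qquad
\psi(t,x)=-\frac{B+\gamma|x|^2}{2(T-t)},
\]
where $B>2CT^2$ is so large that $\psi(0,\cdot)\le u_0$. By \eqref{eq:C} we
have $\psi^i_t+H_i(\psi^i_x)\le C-B/(2T^2)<0$. The convexity of $H_i$ then
gives $\phi^i_t+H_i(\phi^i_x)<0$ for all $x\ge0$. Since $H_i^-\le H_i$,
\begin{equation}\label{eq:strict}
\phi_t+H(x,\phi_x)<0\quad\text{everywhere in }J_T.
\end{equation}
The function $\phi-v$ is upper semi-continuous, and it is non-positive at
$t=0$. It is also bounded above by $C'(1+|x|)+\theta\psi$ for some $C'$, so
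$\{\phi-v\ge0\}$ is a compact subset of $[0,T)\times J$. If $\phi-v$ were
positive somewhere, it would attain its maximum at a point of $J_T$, where the
super-solution inequality would contradict \eqref{eq:strict}. Thus
$\phi\le v$. Letting $\theta\to0$ gives $u-\delta\le w\le v$, and $\delta$ is
arbitrary.
\end{proof}

\subsection{Existence and representation}\label{ss:rest}

\begin{proof}[Proof of Theorems~\ref{th:exist} and \ref{th:rep}]
Let $U$ be the pointwise supremum of all the elements of $\cS$. By
Lemma~\ref{lem:ext}, $|U-u_0|\le Ct$. Hence $U\in\cS$, and $\hat U=U$ for
$t\ge0$.

\medskip\noindent\textbf{Step 1: Lipschitz continuity.}
For $h>0$, the function $\hat U(t-h,x)-Ch$ belongs to $\cS$, so it is at most
$U$. Together with \eqref{eq:dom}, this yields
\[
U^i(t,x)\le\hat U^i(t-h,y)+Ch\le U^i(t,y)+2Ch\qquad\text{if }|x-y|\le h.
\]
Therefore $U$ is $2C$-Lipschitz in space and, taking $y=x$, $C$-Lipschitz in
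time.

\medskip\noindent\textbf{Step 2: $U=\uoc$.}
Take $w$ from Theorem~\ref{th:reg} applied to $U$, and a trajectory $X$ with
$X(t)=x$. The map $\tau\mapsto w(\tau,X(\tau))$ is absolutely continuous. At
almost every time when $X\in J_i^*$, its derivative is
$w^i_t+qw^i_x\le L_i(q)$, where $\dot X=qe_i$. At almost every time when $X=0$
we have $\dot X=0$, and the derivative is $w_t(\tau,0)\le\min_jL_j(0)$. Both
inequalities come from \eqref{eq:classical}. Integrating and using
\eqref{eq:approx}, we obtain
\[
U(t,x)-\delta\le w(t,x)\le u_0(X(0))+\int_0^tL(X,\dot X)\,d\tau.
\]
Hence $U\le\uoc$, and in particular $\uoc$ is finite. Conversely,
$\uoc(0,\cdot)=u_0$, and prolonging trajectories by a segment run at constant
speed shows that $\uoc$ satisfies \eqref{eq:dom}. So $\uoc\in\cS$ and
$\uoc\le U$.

\medskip\noindent\textbf{Step 3: sub-solution property.}
Suppose that $U-\phi$ has a local maximum at $(t,xe_i)\in J_T$. Let $q\in\R$,
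with $q\le0$ if $x=0$. For small $h>0$, \eqref{eq:dom} gives
\[
\phi^i(t,x)-\phi^i(t-h,x-qh)\le hL_i(q).
\]
Thus $\phi^i_t+q\phi^i_x-L_i(q)\le0$ at $(t,x)$. It remains to take the
supremum over $q$, and also over $i$ if $x=0$.

\medskip\noindent\textbf{Step 4: super-solution property.}
Suppose that $\phi$ touches $U$ from below at $P=(t_0,x_0)\in J_T$ and that
$\phi_t+H(x_0,\phi_x)<0$ at $P$. If $x_0=0$, subtract $(\phi^i_x(P))_+\,x$ from
each $\phi^i$. By \eqref{eq:minus}, we then have $\phi^i_t+H_i(\phi^i_x)<0$ at
$P$ for every branch containing $x_0$. Subtract also $(t-t_0)^2+d(x,x_0)^2$
from $\phi$. We can now choose a small open ball $O$ centered at $P$, with
closure in $J_T$, and $\delta>0$ such that
\[
\phi^i_t+H_i(\phi^i_x)\le0\ \text{ in }O\cap((0,T)\times J_i)\text{ for all }i,
\qquad \phi+\delta<U\ \text{ on }\partial O.
\]
Let $V=\max(U,\phi+\delta)$ in $O$ and $V=U$ elsewhere, so that $V=U$ near
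$\partial O$. Since $\phi^i_t+q\phi^i_x\le L_i(q)$ in $O$, the maps
\eqref{eq:mono} for $V$ are locally non-increasing, hence non-increasing. So
$V\in\cS$, which is impossible because $V(P)>U(P)$.

\medskip\noindent\textbf{Step 5: uniqueness.}
If $u$ is a solution and $u-u_0$ is bounded, two applications of
Theorem~\ref{th:comp} give $u^*\le U\le u_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:open}]
By Proposition~\ref{prop:dom}, $u\in\cS$, so $u\le U=\uoc$. Step~3 above used
only \eqref{eq:dom}, so it shows that $u$ is a sub-solution.
\end{proof}

\section{Study of sub-solutions}\label{s:sub}

\subsection{Straight lines}

\begin{proof}[Proof of Proposition~\ref{prop:dom}]
Let $u$ be a sub-solution. Fix $i$, $0\le s<t<T$ and $x,y\ge0$, and put
\[
q=\frac{x-y}{t-s},\qquad X(\tau)=y+q(\tau-s)\in\R .
\]
Choose $T'\in(t,T)$, $R=1+\max_{[s,T']}|X|$ and $\eta>0$. On
$Q=[s,T')\times\{z\in J:|z|\le R\}$, where $u$ is bounded above, consider the
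$C^1_*$ function
\[
\Phi(\tau,z)=u^i(s,y)+(\tau-s)L_i(q)+\frac{\eta}{T'-\tau}+
\begin{cases}
k\,(|z|-X(\tau))^2&\text{if }z\in J_i,\\
k\,X(\tau)^2+K|z|&\text{if }z\notin J_i,
\end{cases}
\]
with constants $K\ge k>0$ to be chosen. We claim that $u\le\Phi$ on $Q$.
Evaluating at $(t,xe_i)$ and letting $\eta\to0$ will then give \eqref{eq:dom}.

\medskip\noindent\textbf{Step 1: choice of the constants.}
Let $\Sigma$ be the part of $Q$ where $\tau=s$ or $|z|=R$. By upper
semi-continuity, $u\le\Phi$ on a neighborhood of $(s,ye_i)$ in $\Sigma$ that
does not depend on $k$ or $K$. On the rest of $\Sigma$, the last term of $\Phi$
is at least $ck$, with $c>0$ independent of $k$ and $K$. We fix $k$ so large
that $u\le\Phi$ on $\Sigma$ for every $K\ge k$. Since $H_j(K)\ge K-L_j(1)$, we
can then fix $K\ge k$ such that
\begin{equation}\label{eq:K}
L_i(q)+2kqX(\tau)+H_j(K)\ge0\quad\text{for all $j$ and all }\tau\in[s,T'].
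\end{equation}

\noindent\textbf{Step 2: the viscosity inequality.}
We check that
\begin{equation}\label{eq:barrier}
\Phi_\tau+H(z,\Phi_z)\ge\frac{\eta}{(T'-\tau)^2}>0\quad\text{in }Q.
\end{equation}
For $z\notin J_i$, this is \eqref{eq:K}. For $z\in J_i$, let
$p=2k(|z|-X(\tau))$ be the slope of $\Phi$ on the $i$-th branch. Then
$\Phi_\tau=L_i(q)-pq+\eta/(T'-\tau)^2$, so we need
$H(z,\Phi_z)\ge pq-L_i(q)$. If $z\ne0$, this follows from the definition of
$H_i$. If $z=0$ and $q\le0$, it follows from the definition of $H_i^-$. If
$z=0$ and $q>0$, then $X(\tau)\ge0$, so $p\le0$ and $H_i^-(p)=H_i(p)$ by
\eqref{eq:minus}; the inequality holds again.

The function $u-\Phi$ is upper semi-continuous and tends uniformly to $-\infty$
as $\tau\to T'$, so it attains its maximum on $Q$. By \eqref{eq:barrier} and
the definition of a sub-solution, the maximum point lies on $\Sigma$. This
proves the claim.

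\medskip\noindent\textbf{Step 3: the setting of Theorem~\ref{th:open}.}
By continuity, it suffices to prove \eqref{eq:dom} for $x,y>0$. Take $T'$ close
to $t$, so that $0<a<X<b$ on $[s,T']$ for some $a$ and $b$. The same argument
applies on $[s,T')\times[a,b]e_i$, where only the equation on $J_i^*$ is used.
\end{proof}

\subsection{Convolution}

\begin{proof}[Proof of Theorem~\ref{th:reg}]
\textbf{Step 1: extension to the real line.}
With $\hat u$ as in Lemma~\ref{lem:ext}, define locally bounded Borel functions
\[
f^i(t,x)=\hat u^i(t,x_+),\qquad t<T,\ x\in\R.
\]
We claim that, for all $y,q\in\R$,
\begin{equation}\label{eq:line}
\tau\longmapsto f^i(\tau,y+q\tau)-\tau L_i(q)\quad
\text{is non-increasing on }(-\infty,T).
\end{equation}
On the interval where $y+q\tau\ge0$, this holds because $\hat u$ is dominated.
On the interval where $y+q\tau\le0$, the map equals
\[
\big(\hat u(\tau,0)-\tau L_i(0)\big)-\tau\big(L_i(q)-L_i(0)\big),
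\]
which is non-increasing by domination and \eqref{eq:norm}. The two intervals
are relatively closed and cover $(-\infty,T)$, so \eqref{eq:line} follows.

\medskip\noindent\textbf{Step 2: smoothing and gluing.}
Let $\rho$ be a smooth probability density on $\R^2$ supported in
$[1,2]\times[0,1]$. For $\eps>0$, set
\[
w^i(t,x)=\iint f^i(t-\eps s,x-\eps h)\,\rho(s,h)\,ds\,dh-(2C+\Lambda)\eps.
\]
This function is smooth on $(-\infty,T)\times\R$. For $h\ge0$ we have
$f^i(t-\eps s,-\eps h)=\hat u(t-\eps s,0)$, so $w^i(t,0)$ does not depend on
$i$. The restrictions of the $w^i$ to $x\ge0$ thus define a function $w$ of
class $C^1_*$ on $(-\infty,T)\times J$.

Property \eqref{eq:line} is preserved by translations in $(t,x)$ and by
averaging, so $w^i$ has it too. Differentiating in $\tau$ gives
$w^i_t+qw^i_x-L_i(q)\le0$ at every point and for every $q$. This is
\eqref{eq:classical}.

\medskip\noindent\textbf{Step 3: the two bounds.}
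Let $0\le t<T$, $x\ge0$ and $(s,h)\in[1,2]\times[0,1]$. Since $0\le h/s\le1$,
\eqref{eq:line} and \eqref{eq:C} give
\[
u^i(t,x)\le f^i(t,x)\le f^i(t-\eps s,x-\eps h)+\eps sL_i(h/s)
\le f^i(t-\eps s,x-\eps h)+2C\eps.
\]
On the other hand, Lemma~\ref{lem:ext} gives
\[
f^i(t-\eps s,x-\eps h)\le u_0(xe_i)+Ct+(2C+\Lambda)\eps.
\]
Integrating against $\rho$, we find $u-(4C+\Lambda)\eps\le w\le u_0+Ct$. The
choice $\eps=\delta/(4C+\Lambda)$ yields \eqref{eq:approx}.
\end{proof}

\end{document}
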